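\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Regular representations in three dimensions]{Every Dirichlet form has a regular representation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

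\begin{abstract}
We prove that every quasi-regular Dirichlet form, whatever the dimension of its state space, is quasi-homeomorphic to a regular Dirichlet form on a closed subset of $\RR^3$. For a regular form, a generic proper continuous map into $\RR^3$ is such a quasi-homeomorphism. Dimension three cannot be lowered. If there is a polar point, the state space can be made the whole of $\RR^3$, and a non-atomic speed measure can be prescribed subject only to its total mass. Thus Brownian motion in $\RR^d$, $d\geq 2$, and the Ornstein--Uhlenbeck process on Wiener space are, outside exceptional sets, three-dimensional diffusions symmetric with respect to Lebesgue measure. We also show that every quasi-regular Dirichlet form can be represented as a regular Dirichlet extension of a form with a smooth core on a closed subset of $\RR^4$. For this statement the dimension four is optimal.
\end{abstract}

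\maketitle
\tableofcontents

\section{Introduction}\label{SEC1}

Regular representations of Dirichlet spaces go back to Fukushima \cite{F71}. The idea is to change the state space, keeping the energy, until continuous functions form a core and a Hunt process can be constructed. Chen, Ma and R\"ockner \cite{CMR94} showed that for a quasi-regular form this change is made by a map of points, in the following sense.

\begin{definition}\label{DEF11}
Let $(\EE,\FF)$ be a quasi-regular Dirichlet form on $L^2(E,m)$. Its \emph{image} under a measurable map $\Phi:E\to K$ is the form on $L^2(K,m\circ\Phi^{-1})$ given by
\[
\widehat\FF=\{\varphi:\varphi\circ\Phi\in\FF\},\qquad
\widehat\EE(\varphi,\psi)=\EE(\varphi\circ\Phi,\psi\circ\Phi).
\]
The map $\Phi$ is a \emph{quasi-homeomorphism} if the image is a Dirichlet form and $\Phi$ takes the members of some $\EE$-nest homeomorphically onto those of an $\widehat\EE$-nest. If the image is also regular, we call it a \emph{regular representation of $(\EE,\FF)$ on $K$}.
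\end{definition}

A quasi-homeomorphism identifies the two Markov processes, path by path, outside exceptional sets. The space $K$ in \cite{F71,CMR94} is produced by a countably generated function algebra, and these constructions give no bound on its dimension. Likewise, the coordinates available for a general Dirichlet form are infinite sequences of functions; see \cite{HKT15}.

When the state space is the line, local forms are very well understood. Recall that a regular form $(\EE^2,\FF^2)$ is a \emph{regular Dirichlet extension} of a regular form $(\EE^1,\FF^1)$ on the same $L^2$-space, and the latter a \emph{regular Dirichlet subspace} of the former, if $\FF^1\subset\FF^2$ and the forms agree on $\FF^1$. Fang, Fukushima and Ying \cite{FFY05} found all regular subspaces of one-dimensional Brownian motion. Li and Ying \cite{LY19a} found all its regular extensions, in terms of countably many intervals with scale functions, and then described the regular strongly local forms on the line in the same terms \cite{LY19b}. The natural continuation is to describe the regular Dirichlet forms on $\RR^n$, or at least the regular extensions of forms with core $C_c^\infty$. This raises three questions.
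\begin{itemize}
\item[\textbf{(Q.1)}] Which Dirichlet forms have a regular representation on a subset of $\RR^n$?
\item[\textbf{(Q.2)}] Which have one on $\RR^n$ itself, say with Lebesgue measure?
\item[\textbf{(Q.3)}] Which can be represented in $\RR^n$ as regular extensions of forms with a smooth core?
\end{itemize}

The answer to \textbf{(Q.1)} is that \emph{all of them do, as soon as $n\geq3$}. No assumption is made on locality, on heat kernels, or on the dimension of $E$. The answer to \textbf{(Q.2)}, for $n\geq3$, is a dichotomy: either the regular representation is unique up to homeomorphism, or there is one on every such $\RR^n$. The answer to \textbf{(Q.3)} is again all of them, as soon as $n\geq4$. Both thresholds are sharp. So describing the symmetric diffusions in $\RR^3$ is the same problem as describing all symmetric diffusions, including the infinite-dimensional ones.

The role of the number three can be seen in a simple picture.

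\begin{example}\label{EXA12}
Let $s(y)$, $y\in\RR^3$, be the median of the three numbers $\dist(y_i,2\ZZ)$. Then $\{s=0\}$ is the union of the edges of a cubic grid and $\{s=1\}$ is the union of the edges of the dual grid. A point off these two sets can be moved, within its cell, to any level $\{s=t\}$ with $0\leq t\leq1$.

Suppose that we have a map $\Phi:E\to\RR^3$ and a function $u:E\to[0,1]$. We would like to move each $\Phi(x)$ to the level $u(x)$, so that $u$ can be read from the new map. This is possible continuously if $u=0$ where $\Phi$ meets the first grid and $u=1$ where it meets the second. Both grids have codimension two. For a typical position of the grids their preimages therefore have zero capacity, and $u$ can be given these values at an arbitrarily small cost in energy. With a fine mesh, $\Phi$ hardly moves.
\end{example}

The main theorem is an analogue of the Menger--N\"obeling embedding theorem, and we follow Hurewicz in using Baire category; see \cite{HW41}. The decomposition of space between a skeleton and its dual is also classical. The new points are that capacity replaces the dimension hypothesis, and that a generic map gives a \emph{regular} form, which is more than being injective off a small set. Embeddings that are injective off a null set are studied in \cite{BGS20}. A null set, however, need not be avoided by the process.

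Section~\ref{SEC2} contains an averaging lemma and a criterion for a map to give a regular representation. The main result, Theorem~\ref{THM31}, is proved in \S\ref{SEC3}, where we also find the least possible dimension for every symmetric stable process. Question \textbf{(Q.2)} is answered by Theorem~\ref{THM41} in \S\ref{SEC4}, and \textbf{(Q.3)} by Theorem~\ref{THM51} in \S\ref{SEC5}.

\subsubsection*{Notations and terminologies}
We follow \cite{CF12,FOT11}. By \cite{CMR94}, every quasi-regular form has a regular representation. Hence we assume, unless stated otherwise, that $(\EE,\FF)$ is regular on $L^2(E,m)$, with $E$ locally compact, separable and metric, and $m$ Radon with full support. We write
\[
\|u\|=\EE_1(u,u)^{1/2},\qquad \FF_b=\FF\cap L^\infty,\qquad \CC=\FF\cap C_c(E),
\]
and $\|f\|^2=\sum_i\|f_i\|^2$ for $f\in\FF^n$. The one-point compactification of $E$ is $E_\Delta$, and real functions are extended by $u(\Delta)=0$. The space $C_0(E)$ consists of the continuous functions vanishing at infinity. A set is called polar if its capacity $\Capa$ is zero. The letter $C$ denotes a constant that may change from line to line.

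\section{Basic properties of regular representations}\label{SEC2}

By \cite[\S\S1.3--1.4]{FOT11}, there are $\sigma$-finite measures $\rho_t$ on $E_\Delta\times E_\Delta$, whose marginals charge no $m$-null subset of $E$, such that for every Borel function $u$,
\begin{equation}\label{EQ21}
\int (u(x)-u(y))^2\,\rho_t(dx,dy)\ \uparrow\ \|u\|^2\qquad(t\downarrow0).
\end{equation}
The limit is finite exactly when $u\in\FF$. Here the killing term and the $L^2$-term are carried by $E\times\{\Delta\}$. In particular, Lipschitz maps vanishing at the origin operate on $\FF^n$, and $\|uv\|\leq\|u\|_\infty\|v\|+\|v\|_\infty\|u\|$. We use three more standard facts; see \cite[\S1.4, \S2.2]{FOT11}.
\begin{itemize}
\item[(A)] If $u_k$ is bounded in $\FF$ and $u_k\to u$ in $L^2$, then some convex combinations of arbitrarily late terms converge to $u$ in $\FF$.
\item[(B)] If $u_k\to u$ in $\FF$ and $|u|\leq c$, then $(-c)\vee u_k\wedge c\to u$ in $\FF$.
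\item[(C)] A compact set $Z$ is polar if and only if there are $\chi_k\in\CC$ with $0\leq\chi_k\leq1$, $\chi_k=1$ on $Z$ and $\|\chi_k\|\to0$.
\end{itemize}

Fix Lipschitz functions $\phi_k:\RR^2\to[0,1]$, supported in $\{|y|\leq1/k\}$, with $\phi_k(0)=1$ and $\sum_k\|\nabla\phi_k\|_{L^2}^2<\infty$. The usual logarithmic cut-offs will do. The first lemma is a version of L\'evy's observation that a planar Brownian path has zero area.

\begin{lemma}\label{LM21}
\begin{itemize}
\item[(1)] If $f\in\FF^n$ and $\phi:\RR^n\to\RR$ is Lipschitz with compact support, then
\[
\int_{\RR^n}\|\phi(f-z)-\phi(-z)\|^2\,dz\leq\|\nabla\phi\|_{L^2}^2\,\|f\|^2 .
\]
\item[(2)] If $f\in\FF^2$, then $\|\phi_k(f-z)\|\to0$ for almost every $z\in\RR^2$. In particular, if $f\in\CC^2$, then $f^{-1}(z)$ is polar for almost every $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\int|\phi(a-z)-\phi(b-z)|^2dz\leq|a-b|^2\|\nabla\phi\|_{L^2}^2$. Put $a=f(x)$ and $b=f(y)$, integrate against $\rho_t$, and let $t\downarrow0$. This proves (1). Summing (1) over the $\phi_k$ gives (2), because $\phi_k(-z)=0$ when $k>1/|z|$.
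\end{proof}

The next proposition says that approximate factorization through a map is enough. Its proof begins with an iteration like the one in Tietze's extension theorem.

\begin{proposition}\label{PRO22}
Let $Y$ be a locally compact separable metric space and $\Phi:E\to Y_\Delta$ a quasi-continuous map. Assume that the restriction $\mu$ of $m\circ\Phi^{-1}$ to $Y$ is Radon. Put $K=\supp\mu$ and $Q=\{\varphi\circ\Phi:\varphi\in C_0(Y)\}\subset L^\infty(E,m)$. Suppose that
\begin{itemize}
\item[(a)] $Q$ is contained in the uniform closure of $\FF_b$;
\item[(b)] for every $u$ in a dense subset of $\FF$ and every $\varepsilon>0$, there are $v\in\FF_b$ and $q\in Q$ with $\|v-u\|<\varepsilon$ and $\|v-q\|_\infty<\varepsilon$.
\end{itemize}
Then $\Phi$ gives a regular representation of $(\EE,\FF)$ on $K$.
\end{proposition}

\begin{proof}
The space $Q$ is isometric to $C_0(K)$. It is thus uniformly closed, and it is stable under truncation. Condition (b) extends to every $u\in\FF_b$, and by (B) we may require in addition that $\|v\|_\infty\leq\|u\|_\infty$.

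Let $u_0\in\FF_b$, $q_0\in Q$ and $\varepsilon_k=2^{-k}\varepsilon$. Given $u_k$ and $q_k$, use (a) to choose $w\in\FF_b$ with $\|w-q_k\|_\infty<\varepsilon_{k+1}$. Apply (b) to $u_k-w$ with accuracy $\varepsilon_{k+1}$, obtaining $v$ and $q$. Set $u_{k+1}=w+v$ and $q_{k+1}=q_k+q$. Then
\begin{gather*}
\|u_{k+1}-u_k\|<\varepsilon_{k+1},\qquad \|u_{k+1}-q_{k+1}\|_\infty<2\varepsilon_{k+1},\\
\|u_{k+1}-u_k\|_\infty\leq2\|u_k-w\|_\infty\leq2\|u_k-q_k\|_\infty+2\varepsilon_{k+1}.
\end{gather*}
So $u_k$ converges in both norms to some $u\in\FF\cap Q$, with
\[
\|u-u_0\|\leq\varepsilon,\qquad\|u-u_0\|_\infty\leq2\|u_0-q_0\|_\infty+6\varepsilon .
\]
Taking $q_0=0$ shows that $\FF\cap Q$ is dense in $\FF$. Taking any $q_0$, and $u_0$ uniformly close to it, shows that $\FF\cap Q$ is uniformly dense in $Q$.

Choose countably many $g_i\in\CC$ separating the points of $E_\Delta$, and $\varphi_{i,l}\in C_0(Y)$ with $\varphi_{i,l}\circ\Phi\to g_i$ in $\FF$ as $l\to\infty$. After passing to subsequences, there is a nest of compact sets $F_k$ on each of which $\Phi$ is continuous and all these convergences are uniform \cite[\S2.1]{FOT11}. Hence $\Phi$ is injective on $\bigcup_kF_k$ and omits $\Delta$ there. Replacing $F_k$ by the support of $m|_{F_k}$, we also have $\Phi(F_k)\subset K$.

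Composition with $\Phi$ is an isometry from $L^2(K,\mu)$ into $L^2(E,m)$. Its range contains $\FF\cap Q$, so it is onto, and the image of $(\EE,\FF)$ is a Dirichlet form. We have shown that $\widehat\FF\cap C_0(K)$ is dense in $\widehat\FF$ and in $C_0(K)$. Replacing $\varphi$ by $\varphi-((-\varepsilon)\vee\varphi\wedge\varepsilon)$ gives regularity. Finally, $\Phi$ is a homeomorphism on each compact set $F_k$. If $\varphi\circ\Phi$ vanishes a.e.\ off $F_k$, then $\varphi$ vanishes a.e.\ off $\Phi(F_k)$. Therefore $\{\Phi(F_k)\}$ is an $\widehat\EE$-nest.
\end{proof}

\section{Representation in three dimensions}\label{SEC3}

\subsection{Main result}

Let $\PP_n$ be the set of proper continuous maps $E\to\RR^n$, with the metric $1\wedge\sup_E|\Phi-\Psi|$. It is a nonempty complete metric space. For $\Phi\in\PP_n$ the set $\Phi(E)$ is closed, and it is the support of the Radon measure $m\circ\Phi^{-1}$.

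\begin{theorem}\label{THM31}
Let $(\EE,\FF)$ be a regular Dirichlet form and $n\geq3$. Then every $\Phi$ in a dense $G_\delta$ subset of $\PP_n$ gives a regular representation of $(\EE,\FF)$ on $\Phi(E)$.

Consequently, every quasi-regular Dirichlet form has a regular representation on a closed subset of $\RR^3$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] If $X$ is the process of $(\EE,\FF)$, then $\Phi(X)$ is, outside a properly exceptional set, the Hunt process of the image form. If $X$ is a diffusion, so is $\Phi(X)$. We do not claim the Feller property, nor anything about exceptional starting points.
\item[(2)] The components of $\Phi$ need not be locally in $\FF$. Theorem~\ref{THM51} shows that this is unavoidable.
\end{itemize}
\end{remark}

Since dense $G_\delta$ sets can be intersected, every instance of the relation between subspace and extension already occurs in $\RR^3$.

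\begin{corollary}
Given countably many regular Dirichlet forms on $L^2(E,m)$, a single $\Phi\in\PP_3$ gives regular representations of all of them. If one of them is a proper regular Dirichlet subspace of another, the same is true of their images.
\end{corollary}

\subsection{Proof of Theorem~\ref{THM31}}

We first make Example~\ref{EXA12} precise, and then use it to record one function at a time.

\subsubsection{A grid and its dual}

Fix $1\leq r\leq n$. Put $d(a)=\dist(a,2\ZZ)\in[0,1]$, and let $s(y)$ be the $r$-th smallest of $d(y_1),\dots,d(y_n)$. This is a continuous function on $\RR^n$. Put
\[
\Gamma=\{y:s(y)\in\{0,1\}\},\qquad
D=\{(y,t)\in\RR^n\times[0,1]: t=s(y)\text{ if }y\in\Gamma\}.
\]

\begin{lemma}\label{LM34}
There is a continuous map $T:D\to\RR^n$ with $s(T(y,t))=t$ and $|T(y,t)-y|\leq\sqrt n$.
\end{lemma}

\begin{proof}
For $0<\sigma<1$ and $0\leq t\leq1$, let $H_{\sigma,t}:[0,1]\to[0,1]$ be affine on $[0,\sigma]$ and on $[\sigma,1]$, and send $0,\sigma,1$ to $0,t,1$. Let $H_{0,0}$ and $H_{1,1}$ be the identity. We have $\sup_a|H_{\sigma,t}(a)-a|=|t-\sigma|$. Hence $H_{\sigma,t}(a)$ is jointly continuous in $(\sigma,t,a)$, including at the two extra parameter values.

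If $y_i\in[k,k+1]$ with $k\in\ZZ$, let $T_i(y,t)$ be the point of $[k,k+1]$ at which $d$ equals $H_{s(y),t}(d(y_i))$. Since $H_{\sigma,t}$ fixes $0$ and $1$, this is well defined and continuous on $D$. Since $H_{s(y),t}$ is non-decreasing, it commutes with taking the $r$-th smallest value. Thus $s(T(y,t))=H_{s(y),t}(s(y))=t$.
\end{proof}

\subsubsection{Recording a function}

Say that $\Phi:E\to\RR^n$ is \emph{locally in $\CC$} if on every compact set it agrees with an element of $\CC^n$. Such maps are dense in $\PP_n$. Indeed, split a given map by a locally finite partition of unity with compact supports, and approximate the pieces uniformly, with summable errors, by elements of $\CC^n$ with no larger supports \cite[Lemma~1.4.2]{FOT11}.

\begin{proposition}\label{PRO35}
Let $1\leq r\leq n$. Suppose that $\PP_n$ has a dense set of maps $\Phi$, locally in $\CC$, with this property: for every $h>0$ there is $z\in\RR^n$ such that $\Phi^{-1}(z+h\Gamma)$ is polar. Then every $\Phi$ in a dense $G_\delta$ subset of $\PP_n$ gives a regular representation on $\Phi(E)$.
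\end{proposition}

\begin{proof}
For $u\in\CC$ and $\varepsilon>0$, let $O(u,\varepsilon)$ be the set of $\Phi\in\PP_n$ for which there are $v\in\CC$ and $\psi\in C_c(\RR^n)$ with
\[
\|v-u\|<\varepsilon,\qquad\|v-\psi\circ\Phi\|_\infty<\varepsilon .
\]
It is open because $\psi$ is uniformly continuous. We show that it is dense. By scaling $u$ and $\varepsilon$ together, we may assume $|u|\leq1$.

Take $\Phi$ as in the hypothesis. Choose a Lipschitz function $\theta:\RR^n\to[0,1]$ with compact support, equal to $1$ on $\Phi(\supp u)$. The function $g=\theta\circ\Phi$ has compact support $L$, and $gu=u$. Moreover $g\in\CC$: if $\Phi=f\in\CC^n$ on a neighbourhood of $L$, then $g=w\,\theta(f)$ for a cut-off $w\in\CC$. Take $h>0$ with $h\sqrt n\,\Lip(\theta)<\varepsilon$ and the corresponding $z$. Put $\tilde s(y)=s((y-z)/h)$. The sets
\[
Z_i=L\cap\{\tilde s\circ\Phi=i\},\qquad i=0,1,
\]
are compact, disjoint and polar.

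Choose $\eta\in\CC$ with $|\eta|\leq1$, $\eta=-1$ on $Z_0$ and $\eta=1$ on $Z_1$. Choose $\chi_k$ for $Z_0\cup Z_1$ by (C), and put $w_k=(1-\chi_k)u+\chi_k\eta$. The sequence $gw_k$ is bounded in $\FF$ and converges to $u$ in $L^2$. By (A), some convex combination $w$ of the $w_k$ satisfies
\[
\|gw-u\|<\varepsilon,\qquad |w|\leq1,\qquad w=-1\text{ on }Z_0,\qquad w=1\text{ on }Z_1 .
\]
Define $t=(1+w)/2$ on $L$, and $t=i$ on $\{\tilde s\circ\Phi=i\}$ for $i=0,1$. These definitions agree on the overlaps of the three closed sets. By Tietze's theorem, $t$ extends to a continuous function $E\to[0,1]$. We may now put
\[
\Phi'=z+h\,T\bigl((\Phi-z)/h,\ t\bigr).
\]
Then $\Phi'$ is continuous and $|\Phi'-\Phi|\leq h\sqrt n$, so $\Phi'\in\PP_n$. Also $\tilde s\circ\Phi'=t$. Let $v=gw$ and $\psi=\theta\cdot(2\tilde s-1)$. On all of $E$,
\[
v=\theta(\Phi)(2t-1),\qquad\psi(\Phi')=\theta(\Phi')(2t-1).
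\]
Hence $\|v-\psi\circ\Phi'\|_\infty\leq h\sqrt n\,\Lip(\theta)<\varepsilon$, that is, $\Phi'\in O(u,\varepsilon)$. Since $h$ can be arbitrarily small, $O(u,\varepsilon)$ is dense.

Intersect the sets $O(u,1/k)$ over $k\geq1$ and over $u$ in a countable subset of $\CC$ that is dense in $\FF$. By Baire's theorem we get a dense $G_\delta$ set. Its members satisfy condition (b) of Proposition~\ref{PRO22} with $Y=\RR^n$. Condition (a) holds because $Q\subset C_0(E)$.
\end{proof}

\subsubsection{End of the proof}

Let $n\geq3$ and take $r=2$. If $s(y)=0$, at least two coordinates of $y$ are even integers. If $s(y)=1$, at least $n-1\geq2$ coordinates are odd integers. Hence $z+h\Gamma$ lies in the countable union of the sets
\[
\{y: y_i=z_i+hk,\ y_j=z_j+hl\},\qquad i\neq j,\quad k,l\in\ZZ .
\]
Let $\Phi$ be locally in $\CC$. Exhaust $E$ by compact sets and apply Lemma~\ref{LM21}(2) to pairs of components of $\Phi$ on each of them. We find that $\Phi^{-1}(z+h\Gamma)$ is polar for almost every $z$. So Proposition~\ref{PRO35} applies. The assertion for quasi-regular forms follows by composing with the quasi-homeomorphism of \cite{CMR94}. \qed

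\subsection{Examples: subordination and stable processes}

If level sets of single functions are polar, one dimension is enough. This gives a large class of jump processes on the line.

\begin{theorem}\label{THM36}
Let $\mathcal L$ be the generator of any regular Dirichlet form, and let $0<\beta\leq1/2$. Then the Dirichlet form generated by $-(-\mathcal L)^\beta$ has a regular representation on a closed subset of $\RR$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|_\beta$ be the $\EE_1$-norm of the subordinate form. The spectral theorem and the Cauchy--Schwarz inequality give $\|u\|_\beta^2\leq2\|u\|_{L^2}\|u\|$. Since $\FF$ is dense in the subordinate domain, that form is regular on $E$.

Let $f\in\CC$, $\lambda_k(a)=(1-k|a|)^+$ and $g_{k,a}=\lambda_k(f-a)-\lambda_k(-a)$. Directly, and by Lemma~\ref{LM21}(1),
\[
\int_\RR\|g_{k,a}\|_{L^2}^2\,da\leq \frac{C\,m(\supp f)}{k},\qquad
\int_\RR\|g_{k,a}\|^2\,da\leq2k\|f\|^2 .
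\]
Thus $\int\|g_{k,a}\|_\beta^2\,da$ is bounded in $k$. By Fatou's lemma, for almost every $a$ some subsequence of $g_{k,a}$ is bounded in $\|\cdot\|_\beta$. We may also assume $a\neq0$ and $m(f=a)=0$. Then $g_{k,a}\to0$ in $L^2$, and $g_{k,a}=1$ on $\{f=a\}$ for large $k$. By (A), the set $\{f=a\}$ is polar for the subordinate form. Proposition~\ref{PRO35} now applies to that form with $n=r=1$ and $\Gamma=\ZZ$.
\end{proof}

The next result shows that Theorem~\ref{THM31} fails in the plane.

\begin{theorem}\label{THM37}
Consider the rotationally symmetric $\alpha$-stable process in $\RR^d$, where $0<\alpha\leq2$. The least $n\geq1$ for which its Dirichlet form has a regular representation on a subset of $\RR^n$ is
\[
n=1\quad\text{if }\alpha\leq1,\qquad\qquad n=\min(d,3)\quad\text{if }\alpha>1 .
\]
\end{theorem}

\begin{proof}
The upper bounds follow from Theorems~\ref{THM31} and~\ref{THM36} and the identity map. Let $\alpha>1$ and $d\geq2$. Let $j$ be a quasi-homeomorphism into $\RR^n$, continuous and injective on each member of a compact nest $\{F_k\}$. For an open ball $B$, the open sets $U_k=B\setminus F_k$ satisfy $\Capa(U_k)\to0$.

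Fix a direction, and let $u\in H^{\alpha/2}(\RR^d)$ with $u\geq1$ a.e.\ on $U_k$. For almost every line $\ell$ in this direction that meets $U_k$, the embedding $H^{\alpha/2}(\RR)\subset L^\infty(\RR)$ gives $\|u|_\ell\|_{H^{\alpha/2}}\geq c>0$. By Plancherel's theorem, $\int\|u|_\ell\|_{H^{\alpha/2}}^2\,d\ell\leq C\|u\|^2$. So the lines that meet $U_k$ have measure at most $C\Capa(U_k)$, and almost every line misses some $U_k$.

It follows that a finite polygonal graph in $\RR^d$ has a translate contained in some $F_k$. Then $j$ embeds that graph in $\RR^n$. A triangle shows that $n\geq2$. If $d\geq3$, the complete graph $\mathsf K_5$ shows that $n\geq3$.
\end{proof}

Qian, Ying and Zheng \cite{QYZ22} found a transition at the same index $\alpha=1$ in the existence of proper regular subspaces of stable processes on the line.

\section{Structures of regular representations: the whole space}\label{SEC4}

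We now ask when the state space can be all of $\RR^n$. The only thing that matters is whether there is a polar point. For a class of one-dimensional forms, uniqueness of the regular representation up to homeomorphism and a polar set was proved by Li \cite{L23}.

\begin{theorem}\label{THM41}
For a quasi-regular Dirichlet form on $L^2(E,m)$, exactly one of the following holds.
\begin{itemize}
\item[(1)] No regular representation has a polar point. In this case any two regular representations are images of each other under a homeomorphism.
\item[(2)] There is a regular representation on $\RR^n$ for every $n\geq3$.
\end{itemize}
In case \textup{(2)}, suppose that $m$ has no atoms. Then the measure of the representation can be taken to be any non-atomic Radon measure on $\RR^n$ with full support and total mass $m(E)$.
\end{theorem}

\begin{proof}
\emph{Step 1: no polar points.} Assume that no regular representation has a polar point. Take two of them, on $E^1$ and $E^2$, and let $j:E^1\to E^2$ be the quasi-homeomorphism between them. Put $Y=(E^1_\Delta\times E^2_\Delta)\setminus\{(\Delta,\Delta)\}$, with projections $p_1,p_2$, and put $\Phi=(\mathrm{id},j)$. The image measure is Radon on $Y$. In Proposition~\ref{PRO22}, condition (a) follows from the Stone--Weierstrass theorem, and (b) holds since $Q\supset C_0(E^1)$. We obtain a third regular representation, on a closed set $K\subset Y$.

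Every point $y\in K$ has positive capacity, so $\varphi\mapsto\varphi(y)$ is continuous for the form norm on $\widehat\FF\cap C_0(K)$. The continuous functions in the domain that factor through $p_i$ are dense in this norm. Hence they separate the points of the compact set $K\cup\{(\Delta,\Delta)\}$, and $p_i$ is injective on that set. Its image is $E^i_\Delta$, because the measure on $E^i$ has full support. So $p_2\circ p_1^{-1}$ is a homeomorphism $E^1\to E^2$ equal to $j$ a.e. This proves the assertion in (1). It also excludes (2), as $\RR^3$ and $\RR^4$ are not homeomorphic.

\emph{Step 2: replacing a polar point by $\RR^n$.} Now suppose that the form is regular on $E$ and $p\in E$ is polar. By (C), multiplication by cut-offs, and (A), there are $\chi_k\in\CC$ with $0\leq\chi_k\leq1$, $\chi_k(p)=1$ and $\|\chi_k\|\leq2^{-k}$, whose supports shrink to $p$. The function $\rho=\sum_k\chi_k$ belongs to $\FF$ and has compact support. It is continuous off $p$ and tends to $\infty$ at $p$.

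The point $p$ is not isolated, since $m(\{p\})=0$. Let $(q_k)$ be a dense sequence in $\RR^n$. Choose $x_k\to p$, $x_k\neq p$, with $\rho(x_k)$ increasing so fast that some $1$-Lipschitz curve $\gamma:[0,\infty)\to\RR^n$ has $\gamma(0)=0$ and $\gamma(\rho(x_k))=q_k$. Then $f=\gamma(\rho)$ belongs to $\FF^n$, has compact support, and is continuous off $p$.

Apply Proposition~\ref{PRO22} to $(\mathrm{id},f)$, with $Y=E\times\RR^n$. Condition (a) holds because $u\,\varphi(f)\in\FF_b$ for $u\in\CC$ and $\varphi\in C_c^1(\RR^n)$. Condition (b) holds because the elements of $\CC$ that vanish near $p$ lie in $Q$ and, as $p$ is polar, are dense in $\FF$. We obtain a regular representation on the closure of the graph of $f$, which is
\[
K=\{(x,f(x)):x\neq p\}\ \cup\ \bigl(\{p\}\times\RR^n\bigr).
\]

\emph{Step 3: filling $\RR^n$.} Choose a proper continuous map $\omega:E\to\RR^n$ with $\omega(p)=0$. Since $f$ has compact support, $\Phi_0(x,y)=y+\omega(x)$ is proper on $K$. For $n\geq3$, Theorem~\ref{THM31} gives a map $\Phi$ within distance $1$ of $\Phi_0$ that yields a regular representation on $\Phi(K)$. The map $y\mapsto\Phi(p,y)$ is a bounded continuous perturbation of the identity. By Brouwer's theorem it is onto. So $\Phi(K)=\RR^n$, and (2) holds.

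If $m$ has no atoms, neither has its image, because a quasi-homeomorphism is injective off a null set. For $n\geq2$, any two non-atomic Radon measures on $\RR^n$ with full support and the same total mass, finite or infinite, are related by a homeomorphism of $\RR^n$. This is the Oxtoby--Ulam theorem \cite{OU41} in the non-compact form of \cite{BE83}. It gives the last assertion.
\end{proof}

\begin{example}\label{EXA42}
Points are polar for Brownian motion in $\RR^d$ when $d\geq2$. So for each such $d$ there is a regular strongly local Dirichlet form on $L^2(\RR^3,dx)$ whose diffusion is isomorphic, outside exceptional sets, to $d$-dimensional Brownian motion. Its martingale dimension, in the sense of \cite{H10}, is $d$.
\end{example}

\begin{example}
Points are also polar for the Ornstein--Uhlenbeck process on Wiener space. Since $(0,1)^3$ is homeomorphic to $\RR^3$, this process is isomorphic to the diffusion of a regular strongly local Dirichlet form on $L^2((0,1)^3,dx)$. That diffusion is irreducible, has infinite martingale dimension, and has no transition densities.
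\end{example}

\section{Structures of regular representations: extensions of smooth cores}\label{SEC5}

\subsection{Main result}

Let a regular Dirichlet form on a closed set $K\subset\RR^n$ contain $C_c^\infty(\RR^n)|_K$ in its domain. The closure of this class is a regular Dirichlet subspace with a smooth core, and the given form is a regular Dirichlet extension of it. The extensions of one-dimensional Brownian motion classified in \cite{LY19a} are of this kind. In dimension four, everything is of this kind.

\begin{theorem}\label{THM51}
\begin{itemize}
\item[(1)] Every quasi-regular Dirichlet form has a regular representation on a closed set $K\subset\RR^4$ whose domain contains $C_c^\infty(\RR^4)|_K$. Thus it is quasi-homeomorphic to a regular Dirichlet extension of a form with a smooth core.
\item[(2)] Brownian motion in $\RR^4$ has no regular representation on a closed set $K\subset\RR^3$ whose domain contains $C_c^\infty(\RR^3)|_K$.
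\end{itemize}
\end{theorem}

Together with Example~\ref{EXA42}, part (2) gives a symmetric diffusion on $\RR^3$ for which no homeomorphic change of coordinates puts the test functions in the domain. For irreducible diffusions on the line, the scale function is such a change.

\subsection{Proof of Theorem~\ref{THM51}(1)}

We now have to perturb maps by a small amount in energy. This is possible for maps that factor through two-dimensional complexes. For $M\geq2$ and $\ell>0$ let
\[
P(M,\ell)=\{y\in\RR^M:\text{at most two coordinates of $y$ lie outside }\ell\ZZ\}.
\]
Give $\FF_b$ the complete norm $\|u\|+\|u\|_\infty$. Let $\mathcal D$ be the set of maps $A\pi$, where $A$ is a $4\times M$ matrix and $\pi\in\FF_b^M$ takes values in $P(M,\ell)$, for some $M$ and $\ell$. Let $\mathcal X$ be the closure of $\mathcal D$ in $\FF_b^4$. It contains $0$.

\subsubsection{Adding a coordinate}

The first lemma is a variant of the random projection of Federer and Fleming \cite{FF60}.

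\begin{lemma}\label{LM52}
For $M\geq3$ and $\ell>0$ there is a random map $R:\RR^M\to P(M,\ell)$ that fixes $P(M,\ell)$, moves each coordinate by at most $\ell$, and satisfies
\[
\mathbf E|R(y)-R(y')|^2\leq C_M|y-y'|^2\qquad(y,y'\in\RR^M).
\]
The constant $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Let $\omega_1,\dots,\omega_M$ be independent and uniform on $[1/3,2/3]$. Let $d_i$ be the $1$-periodic function that is affine on $[0,\omega_i]$ and $[\omega_i,1]$, with $d_i(0)=0$ and $d_i(\omega_i)=1$. Let $\sigma(y)$ be the third largest of the numbers $d_i(y_i)$.

If $\sigma(y)<1$, let $R_i(y)$ be the point, in the same interval of linearity of $d_i$ as $y_i$, at which $d_i$ equals
\[
\frac{(d_i(y_i)-\sigma(y))^+}{1-\sigma(y)} .
\]
If $\sigma(y)=1$, put $R_i(y)=\lfloor y_i\rfloor$. Then $R$ maps into $P(M,1)$ and fixes that set. On $\{\sigma<1\}$ it is locally Lipschitz, with pointwise constant at most $C/(1-\sigma)$.

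For fixed $y$, the event $1-\sigma(y)\leq\tau$ requires three of the $\omega_i$ to lie within $\tau$ of given numbers. Its probability is at most $C\tau^3$, so $\mathbf E(1-\sigma(y))^{-2}\leq C$. A fixed segment almost surely misses $\{\sigma=1\}$. Integrate along the segment from $y$ to $y'$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{LM53}
Let $\pi\in\FF_b^M$ take values in $P(M,\ell)$, and let $u\in\FF_b$ and $\delta>0$. Arbitrarily close to $(\pi,0)$ in $\FF_b^{M+1}$ there is a map $\pi'$, with values in some $P(M+1,\ell')$, such that
\[
\|u-(\delta/\ell')\,\pi'_{M+1}\|_\infty\leq2\delta .
\]
\end{lemma}

\begin{proof}
Let $0<\kappa<1/2$ and let $\tau$ be uniform on $(0,1-\kappa)$. Put
\[
W=\delta\bigl(\ZZ+(\tau,\tau+\kappa)\bigr),\qquad S(a)=\frac1{\kappa\delta}\int_0^a1_W(b)\,db .
\]
Then $S$ is integer valued off $W$, and $|\delta S(a)-a|\leq\delta$. Each fixed $a$ lies in $W$ with probability at most $2\kappa$.

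Take an integer $N$ with $\ell'=\ell/N\leq\kappa\delta$, and put $\Psi=(\pi,\ell'S(u))$. Let $R$ be the map of Lemma~\ref{LM52} for $P(M+1,\ell')$, independent of $\tau$, and put $\pi'=R(\Psi)$. The displayed inequality is then clear. The function $G=\pi'-\Psi$ vanishes at every $x\in E_\Delta$ with $u(x)\notin W$, since there $\Psi(x)\in P(M+1,\ell')$. Averaging first over $R$ and then over $\tau$, we get
\[
\mathbf E|G(x)-G(y)|^2\leq C\kappa\bigl(|\pi(x)-\pi(y)|^2+|u(x)-u(y)|^2\bigr),
\]
with $C$ depending only on $M$. By \eqref{EQ21}, some realization has $G\in\FF^{M+1}$ and
\[
\|G\|^2\leq C\kappa(\|\pi\|^2+\|u\|^2).
\]
In addition,
\[
\|\Psi-(\pi,0)\|\leq\frac{\ell'\|u\|}{\kappa\delta},\qquad
\|\pi'-(\pi,0)\|_\infty\leq C\ell'\Bigl(1+\frac{\|u\|_\infty}{\delta}\Bigr).
\]
Choose $\kappa$ small and then $N$ large.
\end{proof}

\subsubsection{General position}

The next lemma uses the standard transversality argument for linear projections; compare \cite{BGS20}.

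\begin{lemma}\label{LM54}
Let $P\subset\RR^M$ be a finite union of closed two-dimensional squares, and let $N\subset P$ be a Borel set of zero area. For almost every $4\times M$ matrix $A$, the set
\[
D_A=\{y\in P: Ay=Ay'\text{ for some }y'\in P\setminus\{y\}\}
\]
is finite and disjoint from $N$.
\end{lemma}

\begin{proof}
Fix two of the squares $\Sigma,\Sigma'$, an index $j$, and all columns of $A$ except the $j$-th. For $(y,y')\in\Sigma\times\Sigma'$ with $y_j\neq y_j'$, the equation $Ay=Ay'$ says that the $j$-th column equals $H(y,y')$, where $H$ is a smooth map from a four-dimensional domain to $\RR^4$. By Sard's theorem, almost every value of $H$ has countably many preimages. Almost every value also has no preimage in the null set $(N\cap\Sigma)\times\Sigma'$.

By Fubini's theorem, for almost every $A$ there are only countably many solutions with $y\neq y'$, and none of them has $y\in N$. The set of all solutions in $\Sigma\times\Sigma'$ is convex. Hence it contains at most one pair with $y\neq y'$.
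\end{proof}

\subsubsection{End of the proof}

For $u\in\FF_b$ and $\varepsilon>0$, let $O'(u,\varepsilon)$ be the set of $\Phi\in\mathcal X$ for which there are $v\in\FF_b$ and $\psi\in C_c(\RR^4)$ with
\[
\psi(0)=0,\qquad\|v-u\|<\varepsilon,\qquad\|v-\psi\circ\Phi\|_\infty<\varepsilon .
\]
This set is open. To prove that it is dense, take $A\pi\in\mathcal D$ and $\delta<\varepsilon/2$, and let $\pi'$ be given by Lemma~\ref{LM53}. The values of $\pi'$, and the origin, lie in a finite union $P$ of squares of the grid $P(M+1,\ell')$.

Consider a point $y$ of a square parallel to the $(i,j)$ coordinate plane. Call $y$ \emph{good} if $(y_i,y_j)\neq0$ and
\[
\|\phi_k(\pi_i'-y_i,\ \pi_j'-y_j)\|\to0 .
\]
By Lemma~\ref{LM21}(2), almost every point of each square is good. By Lemma~\ref{LM54}, there is a matrix $A'$, arbitrarily close to $(A,0)$, for which $D_{A'}$ is a finite set of good points. Thus $\Phi'=A'\pi'\in\mathcal D$ can be made arbitrarily close to $A\pi$.

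Let $\zeta_k$ be the minimum of $1$ and the sum of the cut-offs belonging to the points of $D_{A'}$. It is a continuous function $P\to[0,1]$, equal to $1$ on $D_{A'}$, and $\|\zeta_k(\pi')\|\to0$. By (A), some convex combination $\zeta$ of these functions satisfies $\|u\,\zeta(\pi')\|<\varepsilon$. Put
\[
v=u\,(1-\zeta(\pi')),\qquad\xi(y)=(1-\zeta(y))\,(\delta/\ell')\,y_{M+1}.
\]
The continuous function $\xi$ vanishes on $D_{A'}$, so it is constant on the fibres of $A'|_P$. As $P$ is compact, $\xi=\psi\circ A'$ on $P$ for some $\psi\in C_c(\RR^4)$, and $\psi(0)=\xi(0)=0$. We have $\|v-u\|<\varepsilon$ and $\|v-\psi\circ\Phi'\|_\infty\leq2\delta<\varepsilon$. Hence $\Phi'\in O'(u,\varepsilon)$, which proves density.

By Baire's theorem, some $\Phi\in\mathcal X$ lies in $O'(u,1/k)$ for all $k$ and all $u$ in a countable subset of $\FF_b$ that is dense in $\FF$. Take a quasi-continuous version of $\Phi$. Let $\iota(y)=y/|y|^2$, regarded as an involution of $\RR^4\cup\{\Delta\}$. We apply Proposition~\ref{PRO22} to $\iota\circ\Phi$, with $Y=\RR^4$.

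The image measure is Radon because $\Phi\in L^2$. For $\varphi\in C_c^\infty(\RR^4)$, the function $\varphi\circ\iota$ is smooth and vanishes near $0$. Since $\Phi\in\FF_b^4$, it follows that $\varphi\circ\iota\circ\Phi\in\FF_b$. This gives (a), and it shows that the test functions lie in the domain of the image form. Condition (b) follows from the choice of $\Phi$, because $\psi\circ\iota\in C_0(\RR^4)$ for each $\psi$ above. \qed

\subsection{Proof of Theorem~\ref{THM51}(2)}

A finite energy function on $\RR^4$ has three-dimensional level sets, whereas the level sets of a radial function on $\RR^3$ are spheres. We turn this into a contradiction with the van Kampen--Flores theorem \cite[\S5.1]{M03}: under any continuous map of $\mathsf K_5$ into the plane or the $2$-sphere, some two edges with no common vertex have intersecting images. Call such a pair of edges \emph{independent}. In this subsection, capacity refers to $H^1(\RR^4)$.

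\begin{lemma}\label{LM55}
There are an open ball $B\subset\RR^4$ and constants $c,\varepsilon_0>0$ with the following property. Let $g$ be smooth with $\|g-x_4\|_{H^1(B)}<\varepsilon_0$, and let $U$ be open with $\Capa(U)<\varepsilon_0$. Then for some $a\in[0,1]$ there is a continuous map
\[
\mathsf K_5\longrightarrow (B\cap\{g=a\})\setminus U
\]
under which independent edges are at distance at least $c$.
\end{lemma}

\begin{proof}
Take $p_1,\dots,p_5\in\RR^3$ with no four coplanar. Let $c>0$ be a lower bound for the lengths of the segments $[p_i,p_j]$ and for the distances between independent ones. For $z\in\RR^4$ with $|z|<1/8$, put
\[
I_i=z+\{p_i\}\times[0,1],\qquad \Sigma_{ij}=z+[p_i,p_j]\times[0,1].
\]
Let $B$ contain all these sets.

By Fubini's theorem and Chebyshev's inequality, for at least half of the $z$ the $H^1$-norm of $g-x_4$ on every side of every $\Sigma_{ij}$ is at most $C\varepsilon_0$. Fix such a $z$. If $\varepsilon_0$ is small, then $g<1/4$ on the bottom sides and $g>3/4$ on the top sides. Let $N_i(a)$ be the number of points of $I_i$ where $g=a$. The one-dimensional area formula gives
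\[
\int_{1/4}^{3/4}(N_i(a)-1)\,da\leq\int_{I_i}\bigl(|\partial_4g|-\partial_4g\bigr)\leq2\int_{I_i}|\partial_4g-1|\leq C\varepsilon_0 .
\]
By Sard's theorem, there is therefore a set of $a\in(1/4,3/4)$, of measure at least $1/4$, which are regular values of $g$ on all the $\Sigma_{ij}$ and $I_i$ and have $N_i(a)=1$ for all $i$. For such $a$, the set $\Sigma_{ij}\cap\{g=a\}$ is a compact one-dimensional manifold with exactly two boundary points. It contains an arc $\gamma_{ij}$ joining them, of length at least $c$. These ten arcs define a map of $\mathsf K_5$ with independent edges at distance at least $c$.

It remains to avoid $U$. For compact $U'\subset U$ choose $e\in C_c^\infty(\RR^4)$ with $e\geq1$ on $U'$ and $\|e\|_{H^1}^2\leq C\varepsilon_0$. If $\gamma_{ij}$ meets $U'$, then $\int_{\gamma_{ij}}(|\nabla e|+|e|/c)\geq1$. Integrate in $a$ by the coarea formula on $\Sigma_{ij}$, and then in $z$. The pairs $(z,a)$ for which some arc meets $U'$ have outer measure at most
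\[
C\int_B(|\nabla e|+|e|)\,|\nabla g|\,dx\leq C\sqrt{\varepsilon_0}.
\]
Letting $U'\uparrow U$ gives the same bound for $U$. For small $\varepsilon_0$, some admissible pair $(z,a)$ remains.
\end{proof}

Suppose now that $j$ is a quasi-homeomorphism giving a representation of the kind excluded in (2). Choose $\varphi(y)=\varphi_0(|y|)$ in $C_c^\infty(\RR^3)$, with $\varphi_0$ strictly decreasing on $[0,b]$ and zero on $[b,\infty)$. For large $b$, the function $f=\varphi\circ j$ is a nonzero element of $H^1(\RR^4)$. So $\nabla f\neq0$ on a set of positive measure, and $0<f<\varphi_0(0)$ a.e.\ on this set.

Sobolev functions are $L^2$-differentiable almost everywhere \cite[\S6.1]{EG15}, and almost every point is an $L^2$-Lebesgue point of the gradient. After a rigid motion of $\RR^4$, we may thus assume that $0<f(0)<\varphi_0(0)$ and that, for some $\lambda>0$,
\[
f_r(x):=\frac{f(rx)-f(0)}{r\lambda}\ \longrightarrow\ x_4\quad\text{in }H^1(B)\quad\text{as }r\downarrow0 .
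\]
Fix $r$ so small that $\|f_r-x_4\|_{H^1(B)}<\varepsilon_0/2$ and $f(0)+r\lambda<\varphi_0(0)$. Put $j_r(x)=j(rx)$.

Dilation by the fixed factor $r$ preserves nests. Hence there are a compact set $F$ with $\Capa(B\setminus F)<\varepsilon_0$, on which $j_r$ is continuous and injective, and smooth functions $g_l$ that converge to $f_r$ in $H^1(B)$ and uniformly on $F$. For large $l$, Lemma~\ref{LM55} gives a map of $\mathsf K_5$ into $F\cap\{g_l=a_l\}$ with $a_l\in[0,1]$. Compose it with $j_r$. Since $j_r|_F$ is a homeomorphism of compact sets, the images of independent edges stay at a distance $c'>0$ that does not depend on $l$.

On this image of $\mathsf K_5$, the function $\varphi$ differs from $f(0)+r\lambda a_l$ by a quantity tending uniformly to zero. These constants lie in a compact subinterval of $(0,\varphi_0(0))$. So for large $l$ the image lies within $c'/3$ of a sphere centred at the origin, and avoids the origin. Radial projection then maps $\mathsf K_5$ into the sphere with independent edges disjoint. This contradicts the van Kampen--Flores theorem. \qed

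\end{document}
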